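\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mr}{\mathrm}
\newcommand{\frk}{\mathfrak}

\usepackage{hyperref}
\begin{document}

\title[A short proof of Meng's Poisson realization]{A Short Proof of Meng's Poisson Realization of $\mathfrak{so}(2,2k+2)$ on Magnetic Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 1$, and consider a classical particle in the field of the $\mathrm{SO}(2k)$ monopole on $\mathbb R^{2k+1}\setminus\{0\}$. G.~Meng wrote down a skew matrix $J$ of functions on its phase space. He proved that, on the so-called magnetic leaves, the entries of $J$ obey the bracket relations of $\mathfrak{so}(2,2k+2)$ and the square of $J$ is a constant scalar.

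We give a short proof of both statements. A conjugation reduces the quadratic relation to the case of zero momentum, where it is evident. The bracket relations then follow by linear algebra from the quadratic relation and the invariance of the monopole under rotations and dilations. No bracket involving a generator quadratic in the momenta has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Kepler problem keeps its hidden symmetry when a Dirac monopole, together with a suitable inverse-square potential, is placed at the center of attraction \cite{MC70, Z68}. This is the MICZ-Kepler problem, and its symmetry comes from a realization of the conformal algebra $\frk{so}(2,4)$ \cite{BB71}. In dimension $2k+1$ the corresponding algebra is $\frk{so}(2,2k+2)$. It was realized by operators by Meng and Zhang \cite{MZ07}, and by functions on phase space by Meng \cite{Meng12}. The latter result, Theorem 1 of Ref. \cite{Meng12}, is our subject. It consists of a set of bracket relations and a set of quadratic relations.

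In Ref. \cite{Meng12} the bracket relations are verified family by family, using identities for the covariant derivative of the curvature and for the brackets of its components. The quadratic relations are deduced afterwards. We know of no other proof for general $k$, but there are other approaches in low dimensions. For $k=1$, Kosi\'nski and Ma\'slanka \cite{KM22} start from the quadratic relations in $\frk{so}(2,4)^*$, solve them, and arrive at the monopole brackets and at generators of the same form, with position and momentum interchanged. For $k=2$, where $\frk{so}(2,6)\cong\frk{so}^*(8)$, one has the quaternionic reduction of Bouarroudj and Meng \cite{BM16}.

Like Ref. \cite{KM22}, we put the quadratic relations first, but we only differentiate them. They say that a skew operator $J$ has a constant scalar square on each leaf. It follows that the possible error in the bracket relations anticommutes with $J$. A skew operator that anticommutes with $J$ is determined by a few of its entries, namely those at the places where $J$ holds the position, the angular momentum and the generator of dilations. So only the brackets among these three quantities need checking, and they express the visible symmetry of the monopole. The argument is the same for all $k$ and for all magnetic charges, zero included.

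Three further ideas are borrowed. The description of the phase space by invariant vector fields on the principal bundle is due to Weinstein \cite{W78} and Montgomery \cite{Mont84}, and Montgomery \cite{Mont13} already treated the MICZ-Kepler problems by reduction from the cone over the rotation group. Recovering conformal generators from their values at the origin, by conjugating with a translation, is a standard device, cf. Ref. \cite{MS69}. Finally, Lemma \ref{rigid} can be read as a classical, infinitesimal counterpart of the fact that the singleton representations of the conformal group stay irreducible on the Poincar\'e group, cf. Ref. \cite{Bek11}. The proof below does not rely on the results of these papers.

\vskip 10pt
Sections \ref{cone} and \ref{phase} recall the magnetic cone and the magnetic leaves. Section \ref{monopole} computes the curvature of the monopole and the generators of its visible symmetry. Section \ref{realization} states and proves the theorem, and the last section recalls how it applies to the Kepler problem.

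\section{The magnetic cone}\label{cone}
Throughout, $k\ge1$ and $n=2k+1$. The indices $i,j,s,t$ run from $1$ to $n$, and the indices $a,b$ from $1$ to $2k$. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. The matrices $m_{ij}=e_je_i^T-e_ie_j^T$ span $\frk{so}(n)$ and satisfy
\begin{equation}\label{son}
[m_{ij},m_{st}]=\delta_{is}m_{jt}+\delta_{jt}m_{is}-\delta_{it}m_{js}-\delta_{js}m_{it}.
\end{equation}
Let $G=\mr{SO}(2k)$ be the stabilizer of $e_n$ in $\mr{SO}(n)$. Its Lie algebra $\frk g$ is spanned by the $m_{ab}$. To $\xi\in\frk g^*$ we attach a skew matrix $\gamma$ and a number $Q$:
\[
\gamma_{ab}=\langle\xi,m_{ab}\rangle,\qquad Q=\frac1{2k}\sum_{a,b}\gamma_{ab}^2 .
\]
The co-adjoint action conjugates $\gamma$, so $Q$ is constant on co-adjoint orbits.

The {\bf magnetic cone} $\mathcal M\subset\frk g^*$ consists of those $\xi$ for which $\gamma$ is $G$-conjugate to
\[
c\,\mr{diag}(\epsilon,\ldots,\epsilon,\pm\epsilon),\qquad\text{where } c\ge0\text{ and }
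\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For such a matrix $Q=c^2$, and since $\epsilon^2=-I$ we have
\begin{equation}\label{gamma}
\gamma^2=-QI\quad\text{on }\mathcal M .
\end{equation}

\section{Wong's phase space and its magnetic leaves}\label{phase}
Let $P$ be a principal $G$-bundle over $\R^n_*=\R^n\setminus\{0\}$, with connection form $\omega$ and curvature form $\Omega$. {\bf Wong's phase space} $E^\sharp$ is the pullback of $P\times_G\frk g^*$ to $T^*\R^n_*$. Its points are thus the $G$-orbits of triples $(p,\pi,\xi)$, where $p\in P$ lies over some $x\in\R^n_*$, $\pi\in\R^n$ is a covector at $x$, and $\xi\in\frk g^*$. The field strength is the skew matrix $F$ of functions on $E^\sharp$ given by
\[
F_{ij}=\langle\xi,\Omega_p(\nabla_i,\nabla_j)\rangle ,
\]
where $\nabla_i$ is the horizontal lift of $\partial_i$.

Choose a local trivialization of $P$, let $\sum\omega_j\,dx_j$ be the local connection form, and put $\xi_u=\langle\xi,u\rangle$ for $u\in\frk g$. The Poisson structure of $E^\sharp$ is defined by
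\begin{equation}\label{basic}
\begin{gathered}
\{x_i,x_j\}=\{x_i,\xi_u\}=0,\qquad \{x_i,\pi_j\}=\delta_{ij},\\
\{\pi_i,\pi_j\}=-F_{ij},\qquad \{\xi_u,\xi_v\}=-\xi_{[u,v]},\qquad \{\xi_u,\pi_j\}=-\xi_{[u,\omega_j]}.
\end{gathered}
\end{equation}
These are the conventions of Ref. \cite{Meng12}, where $\omega_j$ is written $\sqrt{-1}A_j$.

By the last two relations, every Hamiltonian vector field moves $\xi$ along its co-adjoint orbit. Hence Hamiltonian flows preserve the set $\mathcal O^\sharp=\{\xi\in\mathcal O\}$ for each orbit $\mathcal O$. These sets are Sternberg's phase spaces \cite{S77}. Those with $\mathcal O\subset\mathcal M$ are the {\bf magnetic leaves}, and their union is denoted by $\mathcal M^\sharp$.

The following well-known restatement of (\ref{basic}) expresses the identification of $E^\sharp$ with $T^*P/G$, cf. Refs. \cite{W78, Mont84}.

\begin{Prop}\label{lift}
For a $G$-invariant vector field $U$ on $P$ with projection $\sum U_j\partial_j$, let $h_U=\sum U_j\pi_j-\langle\xi,\omega_p(U)\rangle$. Then
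\[
\{x_j,h_U\}=U_j,\qquad \{h_U,h_{U'}\}=-h_{[U,U']} .
\]
\end{Prop}
\begin{proof}
The first formula is immediate. Together with the Leibniz rule, it shows that $\{h_U,h_{U'}\}+h_{[U,U']}$ is bilinear over functions of $x$, so we may check the second formula on a local frame. In a trivialization, let $\rho_u$ be the vertical field $g\mapsto -ug$. Then $\nabla_j=\partial_j+\rho_{\omega_j}$, $h_{\nabla_j}=\pi_j$ and $h_{\rho_u}=\xi_u$. With $\Omega_{ij}=\partial_i\omega_j-\partial_j\omega_i+[\omega_i,\omega_j]$ we have
\[
[\nabla_i,\nabla_j]=\rho_{\Omega_{ij}},\qquad[\rho_u,\rho_v]=\rho_{[u,v]},\qquad[\rho_u,\nabla_j]=\rho_{[u,\omega_j]} .
\]
So on this frame the second formula is the second line of (\ref{basic}).
\end{proof}

\section{The monopole and its visible symmetry}\label{monopole}
Write $r=|x|$. The {\bf generalized Dirac monopole} is the pullback, under $x\mapsto x/r$, of the bundle $\mr{SO}(n)\to\mr S^{n-1}$ with its canonical connection. Its total space is therefore a matrix group:
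\[
P=\{p=rg:\ r>0,\ g\in\mr{SO}(n)\},\qquad x=pe_n,\qquad \omega=\mr{Pr}(g^{-1}dg),
\]
where $\mr{Pr}$ is the orthogonal projection of $\frk{so}(n)$ onto $\frk g$. From now on $E^\sharp$ is the phase space of this connection. On it we define
\[
S=r^2F,\qquad L_{ij}=x_i\pi_j-x_j\pi_i+S_{ij},\qquad D=x\cdot\pi .
\]

\begin{Lem}\label{visible}
1) We have $Sx=0$. At every point of $\mathcal M^\sharp$, the restriction of $S^2$ to $x^\perp\subset\R^n$ is $-QI$.

2) On $E^\sharp$ we have
\begin{equation}\label{sim}
\begin{gathered}
\{L_{ij},L_{st}\}=\delta_{is}L_{jt}+\delta_{jt}L_{is}-\delta_{it}L_{js}-\delta_{js}L_{it},\qquad \{L_{ij},D\}=0,\\
\{x_s,L_{ij}\}=\delta_{js}x_i-\delta_{is}x_j,\qquad \{x_s,D\}=x_s,\qquad\{x_s,x_t\}=0 .
\end{gathered}
\end{equation}
\end{Lem}
\begin{proof}
1) The left-invariant fields $p\mapsto pm_{na}$ and $p\mapsto p$ are horizontal, and at $p$ they project to $rge_a$ and $rge_n$. The last field commutes with the others, and $[m_{na},m_{nb}]=m_{ab}$. Since $\Omega(U,U')=-\omega([U,U'])$ for horizontal fields, we get
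\begin{equation}\label{S}
S=-g\begin{pmatrix}\gamma&0\\0&0\end{pmatrix}g^T .
\end{equation}
Both claims now follow from $x=rge_n$ and (\ref{gamma}).

2) For $m\in\frk{so}(n)\oplus\R I$, the right-invariant field $p\mapsto mp$ is $G$-invariant and projects to $x\mapsto mx$. Let $h_m$ be the function attached to it by Proposition \ref{lift}. The bracket of right-invariant fields corresponds to minus the matrix commutator, so
\[
\{x,h_m\}=mx,\qquad\{h_m,h_{m'}\}=h_{[m,m']} .
\]
Clearly $h_I=D$. Moreover $\mr{Pr}(g^{-1}m_{ij}g)=\sum_{a,b} g_{ia}g_{jb}m_{ab}$, so (\ref{S}) gives
\[
h_{m_{ij}}=\pi\cdot m_{ij}x-\sum_{a,b}g_{ia}g_{jb}\gamma_{ab}=L_{ij}.
\]
In view of (\ref{son}), this proves (\ref{sim}).
\end{proof}

\section{The realization of $\frk{so}(2,2k+2)$}\label{realization}
Put
\[
X=r|\pi|^2+\frac Qr,\qquad Z=|\pi|^2x-2D\pi+2S\pi-\frac Q{r^2}\,x .
\]
Let capital indices run through $-1,0,1,\ldots,2k+2$, and let $\eta=\mr{diag}(1,1,-1,\ldots,-1)$ in this order. Meng's functions $J_{AB}=-J_{BA}$ on $E^\sharp$ are
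\begin{equation}\label{J}
\begin{gathered}
J_{ij}=L_{ij},\qquad J_{i,0}=r\pi_i,\qquad J_{2k+2,-1}=D,\\
J_{-1,0}=\tfrac12(X+r),\qquad J_{2k+2,0}=\tfrac12(X-r),\\
J_{i,-1}=\tfrac12(Z_i+x_i),\qquad J_{i,2k+2}=\tfrac12(Z_i-x_i).
\end{gathered}
\end{equation}

\begin{Thm}[Meng \cite{Meng12}]\label{main}
The following identities hold at every point of $\mathcal M^\sharp$.

1) The bracket relations
\begin{equation}\label{bracket}
\{J_{AB},J_{A'B'}\}=-\eta_{AA'}J_{BB'}-\eta_{BB'}J_{AA'}+\eta_{AB'}J_{BA'}+\eta_{BA'}J_{AB'} .
\end{equation}

2) The quadratic relations
\begin{equation}\label{quadratic}
\sum_{A,A'}\eta^{AA'}J_{AB}J_{A'C}=\eta_{BC}\,Q .
\end{equation}
\end{Thm}

In Ref. \cite{Meng12} the functions $J_{AA'}$ with $A,A'\ne0$ are first introduced as $-\{J_{A,0},J_{A',0}\}$, and (\ref{J}) is then computed. We do not need that computation, since the agreement of the two descriptions on $\mathcal M^\sharp$ is the case $B=B'=0$ of (\ref{bracket}).

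Let $V\supset\R^n$ be the vector space with basis $e_A$ and metric $\eta$. On $\R^n$, $\eta$ is minus the dot product. We use one letter for a skew bilinear form on $V$ and for the corresponding $\eta$-skew operator, the two being related by $N(v,w)=\eta(Nv,w)$. In particular, each point of $E^\sharp$ gives a form, and an operator, $J$ with $J(e_A,e_B)=J_{AB}$. The vectors
\[
e_\pm=e_{-1}\pm e_{2k+2}
\]
are null, with $\eta(e_+,e_-)=2$, and in terms of them (\ref{J}) reads
\begin{equation}\label{table}
\begin{gathered}
J(e_i,e_j)=L_{ij},\qquad J(e_i,e_-)=x_i,\qquad J(e_+,e_-)=2D,\\
J(e_-,e_0)=r,\qquad J(e_i,e_0)=r\pi_i,\qquad J(e_+,e_0)=X,\qquad J(e_i,e_+)=Z_i .
\end{gathered}
\end{equation}

\begin{proof}[Proof of part 2)]
The left side of (\ref{quadratic}) is $\eta(Je_B,Je_C)=-\eta(J^2e_B,e_C)$, so we must show that
\begin{equation}\label{square}
J^2=-QI\quad\text{on }\mathcal M^\sharp .
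\end{equation}
Let $K$ be obtained from $J$ by setting $\pi=0$. Thus $K(e_+,e_-)=K(e_i,e_0)=0$ and
\begin{gather*}
K(e_i,e_j)=S_{ij},\qquad K(e_i,e_-)=x_i,\qquad K(e_i,e_+)=-Qx_i/r^2,\\
K(e_-,e_0)=r,\qquad K(e_+,e_0)=Q/r .
\end{gather*}
Put $f_\pm=e_0\pm x/r$. Since $Sx=0$, the operator $K$ equals $S$ on $x^\perp\subset\R^n$, and on the remaining four dimensions it is given by
\[
Ke_-=rf_+,\quad Kf_+=-\frac Qr\,e_-,\qquad Ke_+=\frac Qr\,f_-,\quad Kf_-=-re_+ .
\]
Hence $K^2=-QI$, by part 1) of Lemma \ref{visible}.

Now let $\tau$ be the isometry of $V$ that fixes $e_-$ and $e_0$ and has
\[
\tau e_i=e_i+\pi_ie_-,\qquad \tau e_+=e_++2\pi+|\pi|^2e_- .
\]
Expanding by bilinearity, we find
\begin{gather*}
K(\tau e_i,\tau e_j)=S_{ij}+x_i\pi_j-x_j\pi_i,\qquad K(\tau e_i,e_-)=x_i,\qquad K(\tau e_+,e_-)=2D,\\
K(e_-,e_0)=r,\qquad K(\tau e_i,e_0)=r\pi_i,\qquad K(\tau e_+,e_0)=Q/r+r|\pi|^2,\\
K(\tau e_i,\tau e_+)=-Qx_i/r^2+2(S\pi)_i+|\pi|^2x_i-2D\pi_i .
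\end{gather*}
This is the list (\ref{table}). So $J=\tau^{-1}K\tau$, and (\ref{square}) follows.
\end{proof}

\subsection{Proof of part 1)}
We regard skew forms on $V$ also as linear functions on $\wedge^2V$. Let
\[
\frk s=\mr{span}\{e_i\wedge e_j,\ e_i\wedge e_-,\ e_+\wedge e_-\}\subset\wedge^2V ,
\]
the subspace that corresponds to the first line of (\ref{table}). We need one fact from linear algebra.

\begin{Lem}\label{rigid}
Let $J$ and $N$ be skew operators on $V$ with $JN+NJ=0$ and $J(e_-,e_0)\neq0$. If $N$ vanishes on $\frk s$, then $N=0$.
\end{Lem}
\begin{proof}
Because $J$ and $N$ anticommute, $J$ preserves $\ker N$, and $JN$ is skew. The latter gives
\[
N(v,Jv)=0\quad\text{for all }v\in V .
\]
Let $\Pi=e_-^\perp=\R^n\oplus\R e_-\oplus\R e_0$. The vector $Je_-$ lies in $\Pi$. Since $J(e_-,e_0)\ne0$, its $e_0$-component is nonzero, and $Je_0\notin\Pi$. Therefore
\[
\Pi=\R^n\oplus\R e_-\oplus\R Je_-,\qquad V=\Pi\oplus\R e_+=\Pi\oplus\R Je_0 .
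\]
The linear function $N(e_-,\cdot)$ kills $\R^n$, $e_-$, $Je_-$ and $e_+$. So $e_-\in\ker N$, and then $Je_-\in\ker N$. As $N$ vanishes on $\R^n\times\R^n$, it vanishes on $\Pi\times\Pi$.

Next, $N(e_0,\cdot)$ kills $\Pi$ and $Je_0$. So $e_0\in\ker N$, and then $Je_0\in\ker N$. As $N$ vanishes on $\Pi\times\Pi$, it vanishes on $V\times V$.
\end{proof}

Fix a point of $\mathcal M^\sharp$. Let $\Delta(e_A\wedge e_B,\,e_{A'}\wedge e_{B'})$ be the left side of (\ref{bracket}) minus its right side, at this point. This defines a bilinear form $\Delta$ on $\wedge^2V$. It is skew, because both sides of (\ref{bracket}) change sign when the two pairs of indices are exchanged. We have to show that $\Delta=0$.

Let $\beta=y\wedge z\in\wedge^2V$ act on $V$ as the skew operator $v\mapsto\eta(v,y)z-\eta(v,z)y$. With $v,w,y,z$ in place of $e_A,e_B,e_{A'},e_{B'}$, the right side of (\ref{bracket}) is
\[
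J(\beta v,w)+J(v,\beta w)=\eta([J,\beta]v,w).
\]
So, for every $\beta\in\wedge^2V$, the skew form $\Delta(\cdot,\beta)$ on $V$ is the operator
\[
N_\beta=\dot J-[J,\beta],
\]
where $\dot J=\{J,J(\beta)\}$ is the derivative of $J$ along the Hamiltonian flow of the function $J(\beta)$. This flow stays in one magnetic leaf, on which $J^2$ is a constant scalar by (\ref{square}). Hence
\[
JN_\beta+N_\beta J=\{J^2,J(\beta)\}-[J^2,\beta]=0 .
\]
Since $J(e_-,e_0)=r\neq0$, Lemma \ref{rigid} shows that, for every $\beta\in\wedge^2V$,
\begin{equation}\label{step}
\Delta(\frk s,\beta)=0\quad\Longrightarrow\quad\Delta(\wedge^2V,\beta)=0 .
\end{equation}

For the functions $L_{ij}$, $x_i$ and $2D$ in the first line of (\ref{table}), the relations (\ref{bracket}) are exactly the relations (\ref{sim}) of Lemma \ref{visible}. That is, $\Delta(\frk s,\frk s)=0$. By (\ref{step}), $\Delta(\wedge^2V,\frk s)=0$. Since $\Delta$ is skew, $\Delta(\frk s,\wedge^2V)=0$. By (\ref{step}) again, $\Delta=0$. This completes the proof of Theorem \ref{main}. \qed

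\begin{rmk}
The equality $J=\tau^{-1}K\tau$ and the block form of $K$ are valid on all of $E^\sharp$. With (\ref{S}), they show that $J^2+QI$ is everywhere conjugate to $\gamma^2+QI$ bordered by zeros. So the quadratic relations at a point are equivalent to equation (\ref{gamma}) at that point.
\end{rmk}

\section{The generalized MICZ-Kepler problems}
We close by recalling the use made of the theorem in Ref. \cite{Meng12}. On a magnetic leaf, take the Hamiltonian and the Lenz vector to be
\[
H=\frac{X/2-1}{r}=\frac12|\pi|^2+\frac Q{2r^2}-\frac1r,\qquad
A_j=-\frac12Z_j-Hx_j=\sum_i\pi_iL_{ij}+\frac{x_j}r .
\]
For any function $f$ we have $r\{f,H\}=\frac12\{f,X\}-H\{f,r\}$. By (\ref{bracket}) and (\ref{table}), $L_{ij}$ commutes with $X$ and $r$, and
\[
\{x_j,X\}=\{Z_j,r\}=2r\pi_j,\qquad\{x_j,r\}=\{Z_j,X\}=0 .
\]
Hence $\{L_{ij},H\}=0$, $\{x_j,H\}=\pi_j$ and $\{Z_j,H\}=-2H\pi_j$, so that $\{A_j,H\}=0$. The angular momentum and the Lenz vector are thus conserved, in every dimension $2k+1$ and for every magnetic charge.

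\end{document}
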